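\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{qtn}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
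\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title[The ideal intersection property for algebraic groups]{A characterization of the ideal intersection property for real algebraic groups via coadjoint stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a real algebraic group, not necessarily amenable. We prove that every non-zero ideal of $C^{*}_{r}(G)$ contains a non-zero integrable function if and only if the stabilizer algebras of a dense set of points in the coadjoint representation act on the Lie algebra of $G$ with purely imaginary eigenvalues. The proof iterates Mackey's little group construction in families. This transfers the problem to a transformation groupoid, where it is decided by the Levi factors of the isotropy groups. As an application, the stabilizer in $\GL_{a+b}(\R)$ of an $a$-dimensional subspace has the property exactly when $a$ and $b$ are coprime.
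\end{abstract}

\maketitle

\section{Introduction}

Every non-empty open subset of the dual of a locally compact abelian group supports the Fourier transform of a non-zero integrable function. Following Austad and Thiel \cite{AT24}, a locally compact group $G$ has the \emph{ideal intersection property} if the analogous statement holds for $G$: every non-zero closed two-sided ideal of $C^{*}_{r}(G)$ contains a non-zero element of $L^{1}(G)$. Equivalently, no C*-norm on $L^{1}(G)$ lies strictly below the reduced norm. The algebra $L^{1}(G)$ has a unique C*-norm, and $G$ is called \emph{C*-unique}, precisely when $G$ is amenable and has this property.

For amenable groups the subject goes back to Boidol, Leptin, Sch\"urmann and Vahle \cite{BLSV78}. They showed that groups of polynomial growth are \emph{$*$-regular}, which means that integrable functions are dense in every ideal of $C^{*}(G)$. Boidol characterized the connected $*$-regular groups (\cite{B80}, \cite{B82}). He went on to study C*-uniqueness in \cite{B84}, where he showed that it lies strictly between $*$-regularity and amenability. Permanence properties were obtained by Leung and Ng \cite{LN04}.

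The non-amenable case has been taken up more recently. Austad and Raum \cite{AR23} proved the ideal intersection property for large classes of discrete groups, among them all lattices in connected Lie groups. Austad and Thiel \cite{AT24} showed that for an almost connected group the property is determined by the Lie quotients. This leaves the problem of deciding which Lie groups have it. The group $\SL_{2}(\R)$ does not, because the Fourier transform of an integrable function is analytic along the principal series (see \cite{KS60}). As far as we know, no criterion has been available for groups that have both a radical and a non-compact semisimple part.

In this paper we solve the problem for \emph{real algebraic groups}, by which we mean open subgroups of the groups of real points of linear algebraic groups. These include all connected perfect linear Lie groups and all parabolic subgroups of real reductive algebraic groups.

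Let $\fg$ be the Lie algebra of $G$ and, for $f\in\fg^{*}$, let $\fg(f)=\{X\in\fg: f([X,\fg])=0\}$. We say $f$ is \emph{of type R} if, for every $X\in\fg(f)$, all eigenvalues of $\ad X$ on $\fg$ lie in $i\R$.

\begin{thmA}[\ref{thm:main}]
A real algebraic group $G$ has the ideal intersection property if and only if the functionals of type R are dense in $\fg^{*}$.
\end{thmA}

Density refers to the Euclidean topology. Zariski density is not enough, as the elliptic elements of $\mathfrak{sl}_{2}(\R)^{*}$ show. For amenable groups the condition is a generic form of the orbit condition in \cite{B80}, and in that case we claim no priority over Boidol's work. The point of Theorem A is that the Levi factor of $G$ is arbitrary.

The functions we construct are much better than integrable. Realize $G$ as a matrix group whose identity component has no non-trivial central split torus, which is always possible (Lemma \ref{lem:normalize}). A \emph{Schwartz function} is a smooth function on $G$ whose invariant derivatives decay faster than every negative power of $\max(\|g\|,\|g^{-1}\|)$.

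\begin{thmB}[\ref{thm:main}]
If $G$ has the ideal intersection property, then every non-zero ideal of $C^{*}_{r}(G)$ contains a non-zero Schwartz function.
\end{thmB}

The criterion can be checked by linear algebra, and the answer is not determined by the Levi factor.

\begin{thmC}[\ref{thm:examples}]
Let $n\geq 2$ and $a,b\geq 1$.
\begin{enumerate}
\item The group $\SL_{n}(\R)\ltimes\R^{n}$ has the ideal intersection property.
\item The Poincar\'e group $\SO(n,1)\ltimes\R^{n+1}$ does not.
\item The stabilizer of $\R^{a}$ in $\GL_{a+b}(\R)$ has it if and only if $\gcd(a,b)=1$.
\item A Borel subgroup of a split real semisimple algebraic group is C*-unique if and only if the Weyl group contains $-1$.
\end{enumerate}
\end{thmC}

We now describe the proof. For \'etale groupoids, intersection properties can be deduced from those of the isotropy groups (\cite{AO22}, \cite{AR23}). We make a similar reduction for a groupoid that is not \'etale. In Section \ref{s:fibration} we iterate the little group construction, as in Duflo's Mackey theory for algebraic groups \cite{Du82}, but for all generic points of $\fg^{*}$ at once. The result is a $G$-manifold $Y$ whose isotropy groups are, for our purposes, extensions of reductive groups by Heisenberg groups. In Section \ref{s:transfer} we show that every Schwartz function on the transformation groupoid $Y\times G$ comes from a Schwartz function on $G$. This is in the spirit of the retract theorem for nilpotent groups \cite{LLM16}.

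There are then two cases. If the isotropy groups generically have compact Levi factors, paths in a suitable compact part of the groupoid move through $G$ at polynomial speed, even though $G$ may have exponential growth. A version of Dixmier's smooth functional calculus \cite{Di60} then produces Schwartz functions in every ideal (Section \ref{s:compact}). Otherwise, the Casimir operators of the Levi factors cut out a non-zero ideal of $C^{*}_{r}(G)$, and analytic continuation shows that it contains no non-zero integrable function (Section \ref{s:noncompact}).

Algebraicity is used in both cases, and we do not settle the problem for all connected Lie groups (Question \ref{qtn:general}).

\section{Background}

Ideals are closed and two-sided, and representations of Lie groups are unitary unless we say otherwise. The letters $c$ and $k$ denote positive constants that may change from line to line.

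\subsection{Real algebraic groups}
The real algebraic groups $G\subseteq\GL_{m}(\R)$ are exactly the semialgebraic subgroups. In particular, stabilizers of semialgebraic actions are real algebraic. We use the following results of Mostow (\cite{M55}, \cite{M56}).

Let $\fn$ be the largest ideal of $\fg$ consisting of nilpotent matrices, and let $N=\exp\fn$. Then $G=R\ltimes N$ for a reductive real algebraic group $R$, called a \emph{Levi factor}. A subalgebra $\fr$ complementary to $\fn$ belongs to a Levi factor if and only if it is closed under transposition for some inner product on $\R^{m}$. Any two such subalgebras are conjugate under $N$. The trace form $\tr(XX')$ is non-degenerate on $\fr$, and $R$ is compact unless $\fr$ contains a non-zero \emph{hyperbolic} matrix, that is, one diagonalizable over $\R$.

\begin{lem}\label{lem:normalize}
Every real algebraic group is isomorphic, as a Lie group, to one whose Lie algebra contains no non-zero central hyperbolic matrix.
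\end{lem}

\begin{proof}
The central hyperbolic matrices form the Lie algebra $\mathfrak{s}$ of a normal split torus, which lies in every Levi factor. Take a Cartan decomposition $R=K\exp\mathfrak{p}$. Then $\mathfrak{s}\subseteq\mathfrak{p}$, and we let $\mathfrak{p}_{1}$ be its orthogonal complement for the trace form. We have $G=G_{1}\ltimes\exp\mathfrak{s}$, where $G_{1}=K\exp(\mathfrak{p}_{1})N$. The trace form is integral on cocharacters, so $\mathfrak{p}_{1}$ meets the centre of $\fr$ in the Lie algebra of a split torus. Hence $G_{1}$ is semialgebraic. Now embed $G$ in $G_{1}\times\mathrm{Aff}(\mathfrak{s})$, with $\exp\mathfrak{s}$ acting by translations.
\end{proof}

\textbf{Until the end of Section \ref{s:noncompact}, we assume $\ad H\neq 0$ for every non-zero hyperbolic $H\in\fg$.}

Put $|g|=\max(\|g\|,\|g^{-1}\|)$. We write $dg$ for left Haar measure and $\Delta$ for the modular function. Both $\Delta(g)^{\pm1}$ and $\|\Ad g\|$ are at most $c|g|^{k}$. The set $\{|g|\leq t\}$ is a union of $O(t^{2m^{2}})$ pieces of diameter at most $1/(2t)$, and each piece lies in a left translate of $\{\|g-1\|\leq 1/2\}$. So its measure is $O(t^{2m^{2}})$. The same holds in every closed subgroup. The space $\cS(G)$ consists of the smooth functions $\varphi$ such that $|g|^{k}D\varphi(g)$ is bounded for every $k$ and every right invariant differential operator $D$. It is contained in $L^{1}(G)$.

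\subsection{Semialgebraic sets}
Our manifolds may have components of different dimensions. A subset of a semialgebraic manifold is \emph{large} if it is open, dense and semialgebraic. We use the following facts (see \cite{BCR98} and \cite[Chapter 6]{vdD98}).
\begin{itemize}
\item Sets defined by first order formulas over the ordered field $\R$ are semialgebraic.
\item A semialgebraic subset with empty interior is null and nowhere dense. In particular, large subsets are conull.
\item A semialgebraic map is smooth on a large subset.
\item One can choose, semialgebraically, a point in each member of a semialgebraic family of non-empty sets, and a representative of each class of a semialgebraic equivalence relation.
\end{itemize}

\subsection{Induced representations}
For closed subgroups $L\subseteq Q$ of $G$ and $h\in L$, put $\delta_{Q/L}(h)=|\det\Ad_{\fq/\mathfrak{l}}h|$. We realize $\Ind_{L}^{G}\tau$ by left translation on the functions $\xi$ on $G$ with
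\[
\xi(xh)=\delta_{G/L}(h)^{1/2}\tau(h)^{-1}\xi(x),\qquad h\in L,
\]
for which the density $\|\xi\|^{2}$ is integrable over $G/L$. The continuous $\xi$ with compact support modulo $L$ are dense. We use induction in stages, the imprimitivity theorem, and the fact that induction preserves direct integrals and weak containment \cite{KT13}. The regular representation of $G$ is denoted by $\lambda$.

\section{Mackey fibrations}\label{s:fibration}

In this section we construct the space $Y$ and relate its isotropy groups to the coadjoint stabilizers.

\begin{dfn}
A \emph{Mackey fibration} is a $G$-invariant semialgebraic partition $Y$ of a large invariant set $\mathcal{O}\subseteq\fg^{*}$ into affine subspaces, with two properties. The quotient map $p:\mathcal{O}\to Y$ is a smooth affine bundle, and each $y\in Y$ has the form
\[
y=\{f\in\fg^{*}: f|_{\fu_{y}}=\ell_{y}\},
\]
where $\fu_{y}\subseteq\fg$ is a subalgebra of nilpotent matrices and $\ell_{y}\in\fu_{y}^{*}$ vanishes on $[\fu_{y},\fu_{y}]$.
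\end{dfn}

Fix an inner product on $\fg^{*}$ and let $\iota(y)$ be the point of $y$ nearest to $0$. The section $\iota$ identifies $Y$ with a semialgebraic submanifold of $\fg^{*}$. Write $G_{y}$ for the stabilizer of $y$, put $U_{y}=\exp\fu_{y}$, and let $\chi_{y}$ be the character $\exp X\mapsto e^{i\ell_{y}(X)}$ of $U_{y}$.

For $\fh\subseteq\fg$ let $\fh^{f}=\{X\in\fg: f([X,\fh])=0\}$. Since $p$ is an equivariant submersion, $X$ lies in $\fg_{y}$ if and only if $X\cdot f$ is tangent to $y$. Thus
\begin{equation}\label{eq:stab}
\fg_{y}=\fu_{y}^{f}\qquad\text{for all }f\in y.
\end{equation}
In particular $\fu_{y}$ is an ideal of $\fg_{y}$. It lies in the largest ideal $\fn_{y}$ of $\fg_{y}$ consisting of nilpotent matrices. Since $G_{y}$ fixes $\ell_{y}$, the ideal $\fk_{y}=\ker\ell_{y}$ contains $[\fg_{y},\fu_{y}]$.

Let $\fz\subseteq\fz_{2}$ be the centre and the second centre of $\bar{\fn}=\fn_{y}/\fk_{y}$. Define $\fu_{y}^{+}$ to be the preimage in $\fn_{y}$ of
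\[
\fz+\big(\fz_{2}\cap[\bar{\fn},\bar{\fn}]\big).
\]
By the Jacobi identity $\fz_{2}$ commutes with $[\bar{\fn},\bar{\fn}]$. So $\fu_{y}^{+}$ is an ideal of $\fg_{y}$ containing $\fu_{y}$, and $[\fu_{y}^{+},\fu_{y}^{+}]\subseteq\fk_{y}$. The map $y\mapsto\fu_{y}^{+}$ is equivariant and semialgebraic.

\begin{prp}\label{prp:tower}
There are Mackey fibrations $Y_{0}=\{\fg^{*}\},Y_{1},\dots,Y_{d}$ with the following properties.
\begin{enumerate}
\item For $j<d$, the spaces $\fu_{y}^{+}$ form a smooth vector bundle over a large invariant set $Y_{j}^{\circ}\subseteq Y_{j}$, and $Y_{j+1}$ is a large subset of the affine bundle
\[
E_{j}=\{(y,\ell): y\in Y_{j}^{\circ},\ \ell\in(\fu_{y}^{+})^{*},\ \ell|_{\fu_{y}}=\ell_{y}\}.
\]
Here $(y,\ell)$ stands for the affine subspace $\{f: f|_{\fu_{y}^{+}}=\ell\}$.
\item The function $y\mapsto\dim\fg_{y}$ is locally constant on each $Y_{j}$.
\item For $y\in Y_{d}$ we have $[\fn_{y},\fn_{y}]\subseteq\fu_{y}$, and $\ell_{y}([\cdot,\cdot])$ is non-degenerate on $\fn_{y}/\fu_{y}$.
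\end{enumerate}
\end{prp}

\begin{proof}
Suppose $Y_{j}$ is given. Choose a large set on which $y\mapsto\fu_{y}^{+}$ is smooth with locally constant dimension, and let $Y_{j}^{\circ}$ be its $G$-saturation. By equivariance the map is smooth on $Y_{j}^{\circ}$, and $E_{j}$ is a Mackey fibration. Let $Y_{j+1}$ be the set of points of $E_{j}$ near which the dimension of the stabilizer is constant. This gives (1) and (2).

At each step, either $\dim\fu_{y}$ increases, or $\fu_{y}^{+}=\fu_{y}$ and $y$ is never subdivided again. So if $d=\dim\fg$, then $\fu_{y}^{+}=\fu_{y}$ for all $y\in Y_{d}$. For such $y$ we have $\fz=\fu_{y}/\fk_{y}$, and the image of $[\bar{\fn},\bar{\fn}]$ in $\bar{\fn}/\fz$ meets the centre of $\bar{\fn}/\fz$ trivially. A non-zero ideal of a nilpotent Lie algebra meets the centre, so $[\bar{\fn},\bar{\fn}]\subseteq\fz$. As $\ell_{y}$ is injective on $\fz$, this proves (3).
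\end{proof}

From now on $Y=Y_{d}$. Let $Y^{c}$ be the set of $y\in Y$ such that $G_{y}$ has a compact Levi factor. It is invariant and semialgebraic.

\begin{prp}\label{prp:link}
The functionals of type R are dense in $\fg^{*}$ if and only if $Y^{c}$ is dense in $Y$.
\end{prp}

\begin{proof}
If $y\in Y^{c}$, all matrices in $\fg_{y}$ have imaginary spectrum. Since $\fg(f)\subseteq\fg_{y}$ for $f\in y$, every $f\in y$ is of type R. As $p$ is open, this proves the ``if'' direction.

Now let $y\notin Y^{c}$. Write $\fg_{y}=\fr\oplus\fv\oplus\fu_{y}$, where $\fr$ is the Lie algebra of a Levi factor and $\fv$ is an $\fr$-invariant complement of $\fu_{y}$ in $\fn_{y}$. For $f\in y$ and $v\in\fv$, the restriction of $\exp(v)\cdot f$ to $\fn_{y}$ is $f-\ell_{y}([v,\cdot])$. So there is a unique $v$, depending continuously on $f$, such that $f'=\exp(v)\cdot f$ vanishes on $\fv$. The map $f\mapsto f'|_{\fr}$ from $y$ to $\fr^{*}$ is continuous and onto.

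Identify $\fr^{*}$ with $\fr$ by the trace form. The regular elements lying in maximally split Cartan subalgebras form a non-empty open set. Hence, for all $f$ in a non-empty open subset of $y$, some non-zero hyperbolic $H\in\fr$ satisfies $f'([H,\fr])=0$. We also have $f'([H,\fv])=0$ and $f'([H,\fu_{y}])=0$. By \eqref{eq:stab},
\[
H\in\fg_{y}^{f'}=\fu_{y}+\fg(f').
\]
Choose $X\in\fu_{y}$ with $H+X\in\fg(f')$. The ideal $\fu_{y}$ acts trivially on the composition factors of the $\fg_{y}$-module $\fg$, so $\ad(H+X)$ has the same eigenvalues as $\ad H$. One of these is real and non-zero. Thus neither $f'$ nor $f$ is of type R.

If $Y^{c}$ is not dense, Fubini's theorem now shows that the functionals not of type R form a set of positive measure. This set is semialgebraic, so it has non-empty interior.
\end{proof}

\section{From the transformation groupoid to the group}\label{s:transfer}

We now show that $Y$ sees all of $C^{*}_{r}(G)$, and that functions on $Y\times G$ give elements of $L^{1}(G)$.

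By a \emph{$y$-representation} we mean a representation $\pi=\Ind_{L}^{G}\tau$, where $U_{y}\subseteq L\subseteq G_{y}$ and $\tau(u)=\chi_{y}(u)1$ for $u\in U_{y}$. The basic example is $\pi_{y}=\Ind_{U_{y}}^{G}\chi_{y}$.

\begin{prp}\label{prp:faithful}
For every conull set $D\subseteq Y$, the family $\{\pi_{y}\}_{y\in D}$ is weakly equivalent to $\lambda$.
\end{prp}

\begin{proof}
Each $\pi_{y}$ is weakly contained in $\lambda$ because $U_{y}$ is amenable. We prove the converse for every $Y_{j}$ by induction. For $j=0$ the only representation is $\lambda$. For $y\in Y_{j}^{\circ}$, inducing $\chi_{y}$ to $U_{y}^{+}=\exp\fu_{y}^{+}$ gives the direct integral, for Lebesgue measure, of the characters extending $\chi_{y}$. So $\pi_{y}$ is the direct integral of the $\pi_{y'}$ over the fibre of $E_{j}$ at $y$. If $D$ is conull in $Y_{j+1}$, it is conull in almost every fibre. An element of $C^{*}(G)$ annihilated by all $\pi_{y'}$ with $y'\in D$ is therefore annihilated by almost every $\pi_{y}$, and hence by $\lambda$.
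\end{proof}

For continuous functions on $Y\times G$, put $\|F\|_{1}=\int_{G}\sup_{y}|F(y,g)|\,dg$ and
\[
(F*F')(y,g)=\int_{G}F(y,h)F'(h^{-1}y,h^{-1}g)\,dh,\qquad F^{*}(y,g)=\Delta(g)^{-1}\overline{F(g^{-1}y,g^{-1})}.
\]
A $y$-representation $\pi$ extends to these functions by
\begin{equation}\label{eq:rep}
\pi(F)\xi(x)=\int_{G}F(xy,g)\xi(g^{-1}x)\,dg.
\end{equation}
This is the integrated form of a covariant representation. It respects products and adjoints, and $\|\pi(F)\|\leq\|F\|_{1}$. We regard functions on $G$ as functions on $Y\times G$ that do not depend on $y$.

Let $\cS(Y\times G)$ consist of the smooth functions $F$ with the following two properties. First, $F$ vanishes outside $C\times G$ for some compact $C\subseteq Y$. Second, $|g|^{k}DF$ is bounded for every $k$ and every product $D$ of smooth vector fields on $Y$ and right invariant vector fields on $G$.

\begin{thm}\label{thm:transfer}
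For every $F\in\cS(Y\times G)$ there is a unique $\Phi(F)\in\cS(G)$ such that $\pi(\Phi(F))=\pi(F)$ for every $y\in Y$ and every $y$-representation $\pi$.
\end{thm}

\begin{proof}
Uniqueness follows from Proposition \ref{prp:faithful}. We show by induction on $j$ that for every $F\in\cS(Y_{j}\times G)$ there is $\varphi\in\cS(G)$ with
\begin{equation}\label{eq:partial}
\int_{U_{y}}\big(F(y,ug)-\varphi(ug)\big)\chi_{y}(u)\,du=0\qquad\text{for all }y\in Y_{j},\ g\in G.
\end{equation}
For $j=0$ take $\varphi=F$.

Let $F'\in\cS(Y_{j+1}\times G)$, and extend it by zero to $E_{j}\times G$. By a partition of unity, we may assume $F'$ is supported over an open subset of $Y_{j}^{\circ}$ on which smooth sections $X_{1}(y),\dots,X_{l}(y)$ of $\fu_{y}^{+}$ give a basis of $\fu_{y}^{+}/\fu_{y}$. Use $\omega_{i}=\ell(X_{i}(y))$ as coordinates on the fibres of $E_{j}$. For $t\in\R^{l}$, put $e_{y}(t)=\exp\sum_{i}t_{i}X_{i}(y)$ and
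\[
\check{F}(y,t,g)=(2\pi)^{-l}\int_{\R^{l}}F'(y,\omega,g)e^{-i\omega\cdot t}\,d\omega,\qquad
F(y,g)=\int_{\R^{l}}\check{F}\big(y,t,e_{y}(t)^{-1}g\big)\,dt.
\]
The function $\check{F}$ and all its derivatives decay rapidly in $t$ and in $|g|$. Since $\fu_{y}^{+}$ consists of nilpotent matrices, $e_{y}(t)^{\pm1}$ is polynomial in $t$ with coefficients smooth in $y$. So differentiating the second integrand in $y$ or $g$ only produces factors that are polynomial in $t$. Also $|g|\leq c(1+\|t\|)^{m}|e_{y}(t)^{-1}g|$. Hence $F\in\cS(Y_{j}\times G)$.

For $y'=(y,\omega)$ we have $U_{y'}=U_{y}^{+}$ and $\chi_{y'}(e_{y}(t))=e^{i\omega\cdot t}$. Substituting $e_{y}(t)u$ for $u$ and applying Fourier inversion gives
\[
\int_{U_{y'}}F(y,ug)\chi_{y'}(u)\,du
=\int_{U_{y'}}\int_{\R^{l}}\check{F}(y,t,ug)e^{i\omega\cdot t}\chi_{y'}(u)\,dt\,du
=\int_{U_{y'}}F'(y',ug)\chi_{y'}(u)\,du.
\]
Let $\varphi$ satisfy \eqref{eq:partial} for $F$. Integrating first over $U_{y}$ and then over $U_{y}\backslash U_{y'}$, we may replace $F(y,ug)$ by $\varphi(ug)$ on the left. So $\varphi$ satisfies \eqref{eq:partial} for $F'$, and the induction is complete.

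Finally, let $F$ and $\varphi$ satisfy \eqref{eq:partial} on $Y$, and let $\xi$ be a continuous vector of a $y$-representation $\pi$, with compact support modulo $L$. For $u\in U_{xy}=xU_{y}x^{-1}$ we have $\xi((ug)^{-1}x)=\chi_{xy}(u)\xi(g^{-1}x)$. In the integral \eqref{eq:rep} for $\pi(F-\varphi)\xi(x)$, integrate first along the cosets $U_{xy}g$. By \eqref{eq:partial} at the point $xy$, the result is zero.
\end{proof}

\section{Compact Levi factors and smooth functional calculus}\label{s:compact}

In this section we assume that $Y^{c}$ is dense in $Y$, and we construct Schwartz functions in ideals. We begin with two estimates. Derivatives on a compact subset of $Y$ are taken in a fixed finite atlas, and derivatives on $G$ are right invariant.

\begin{lem}\label{lem:tempered}
Let $C\subseteq Y$ be compact. Each derivative of $(g,y)\mapsto gy$ is $O(|g|^{k})$, for some $k$, on the set where $y,gy\in C$. The same holds with $g^{-1}y$ in place of $gy$.
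\end{lem}

\begin{proof}
Let $E(y)$ be the matrix of a smooth local orthonormal frame of $\fu_{y}^{\perp}\subseteq\fg^{*}$, and write $g$ also for its matrix on $\fg^{*}$. Then
\[
\iota(gy)=\big(1-gE\,(E^{T}g^{T}gE)^{-1}E^{T}g^{T}\big)\,g\,\iota(y).
\]
The inverse in this formula has norm at most $c|g|^{4}$. So all derivatives of $\iota(gy)$ are polynomially bounded in $|g|$, and likewise those of $\iota(g^{-1}y)$. Now $gy=p(\iota(gy))$, and the derivatives of $p$ are bounded on the compact set $\iota(C)$.
\end{proof}

\begin{lem}\label{lem:distortion}
There is a large set $W\subseteq Y$ with the following property. Given compact sets $C\subseteq W$ and $B\subseteq G$, there is $c$ such that
\[
|g_{n}\cdots g_{1}|\leq c\,n^{m}
\]
whenever $g_{1},\dots,g_{n}\in B$ and the points $y,\ g_{1}y,\ \dots,\ g_{n}\cdots g_{1}y$ all lie in $C$ for some $y$.
\end{lem}

\begin{proof}
For each of the finitely many ways of dividing $m\times m$ matrices into blocks, consider the group of block upper triangular matrices with orthogonal diagonal blocks. Call these the \emph{standard groups}. If $y\in Y^{c}$, then $G_{y}$ acts through a compact group on each composition factor of $\R^{m}$. So it is conjugate into a standard group.

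Choose semialgebraically a representative $o(y)$ of the orbit of each $y\in Y^{c}$, an element $a(y)\in G$ with $a(y)o(y)=y$, and for each representative $o$ a matrix $b_{0}(o)$ such that $b_{0}(o)^{-1}G_{o}b_{0}(o)$ lies in a standard group. Put $b(y)=a(y)b_{0}(o(y))$. Then $b(gy)^{-1}g\,b(y)$ lies in a standard group that depends only on the orbit of $y$. Let $W\subseteq Y^{c}$ be a large set on which $b$ is continuous.

Put $y_{i}=g_{i}\cdots g_{1}y$ and $h_{i}=b(y_{i})^{-1}g_{i}b(y_{i-1})$. Then $h_{i}=D_{i}+S_{i}$, where $D_{i}$ is block diagonal and orthogonal, and $S_{i}$ is strictly block upper triangular with $\|S_{i}\|\leq c$. In the expansion of $h_{n}\cdots h_{1}$, every term with $m$ or more factors $S_{i}$ vanishes. So the product has norm at most $\sum_{l<m}\binom{n}{l}c^{l}$. The same argument applies to its inverse. Since $g_{n}\cdots g_{1}=b(y_{n})h_{n}\cdots h_{1}b(y)^{-1}$, the lemma follows.
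\end{proof}

The next result adapts Dixmier's functional calculus \cite{Di60}. We use Chebyshev polynomials in place of exponentials, which keeps all supports compact.

\begin{prp}\label{prp:calculus}
Let $F=F^{*}\in C_{c}^{\infty}(Y\times G)$ be supported in $\{(y,g): y,g^{-1}y\in W\}$, and let $\theta\in C^{\infty}(\R)$ vanish near $0$. Then the element $\theta(\Phi(F))$ of $C^{*}_{r}(G)$ lies in $\cS(G)$.
\end{prp}

\begin{proof}
By scaling we may assume $\|F\|_{1}\leq1$. Choose compact sets $C\subseteq W$ and $B\subseteq G$ such that $F$ is supported in $\{y,g^{-1}y\in C,\ g\in B\}$. Let $T_{n}$ and $V_{n}$ be the Chebyshev polynomials of the first and second kind. On $[-1,1]$ we have $|T_{n}|\leq1$, $|V_{n}|\leq n+1$ and
\[
\theta(t)=t^{2}\sum_{n\geq0}c_{n}T_{n}(t),
\]
where $(c_{n})$ decreases rapidly. Put $F_{n}=F*T_{n}(F)*F$.

It suffices to show that each seminorm $\sup|g|^{k}|DF_{n}|$ grows at most polynomially in $n$. For then $F_{\infty}=\sum c_{n}F_{n}$ lies in $\cS(Y\times G)$ and $\pi_{y}(F_{\infty})=\theta(\pi_{y}(F))$ for all $y$, so that $\theta(\Phi(F))=\Phi(F_{\infty})$ by Proposition \ref{prp:faithful}. By Lemma \ref{lem:distortion} we have $|g|\leq c(n+2)^{m}$ on the support of $F_{n}$. So we only need to bound $\sup|DF_{n}|$.

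Let $\Lambda_{y}$ be the operator on $L^{2}(G)$ given by the right side of \eqref{eq:rep}. It is a self-adjoint contraction. Define
\[
\eta_{n}(y)(x)=(T_{n}(F)*F)(xy,x).
\]
This is a smooth function of $(y,x)$ that vanishes unless $y,xy\in C$ and $|x|\leq c(n+1)^{m}$. By the formula for the product, $\eta_{n}(y)=T_{n}(\Lambda_{y})\eta_{0}(y)$. Hence
\[
\eta_{n+1}(y)=2\Lambda_{y}\eta_{n}(y)-\eta_{n-1}(y),\qquad n\geq1.
\]

We claim that $\sup_{y\in C}\|\partial_{y}^{\alpha}\eta_{n}(y)\|_{2}$ grows polynomially in $n$, for every multi-index $\alpha$. For $\alpha=0$ it is bounded. Assume the claim for all multi-indices of lower order, and put $\zeta_{n}=\partial_{y}^{\alpha}\eta_{n}$. Differentiating the recursion gives
\[
\zeta_{n+1}=2\Lambda_{y}\zeta_{n}-\zeta_{n-1}+r_{n},
\]
where $r_{n}$ is a fixed linear combination of the functions
\[
x\mapsto\int_{G}\partial_{y}^{\beta}\big[F(xy,g)\big]\,\big(\partial_{y}^{\alpha-\beta}\eta_{n}(y)\big)(g^{-1}x)\,dg,\qquad 0\neq\beta\leq\alpha.
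\]
By Lemma \ref{lem:tempered} the first factor of the integrand is at most $c|x|^{k}1_{B}(g)$, and $|x|\leq c(n+1)^{m}$ wherever the integrand is non-zero. So $\|r_{n}\|_{2}$ grows polynomially, uniformly in $y\in C$. Solving the recursion gives, for $n\geq2$,
\[
\zeta_{n}=V_{n-1}(\Lambda_{y})\zeta_{1}-V_{n-2}(\Lambda_{y})\zeta_{0}+\sum_{i=1}^{n-1}V_{n-1-i}(\Lambda_{y})r_{i},
\]
and the claim follows.

Next, we have
\[
F_{n}(xy,x)=\big(\Lambda_{y}\eta_{n}(y)\big)(x)=\int_{G}F(xy,xz^{-1})\,\eta_{n}(y)(z)\,\Delta(z)^{-1}\,dz.
\]
On the support of the integrand, $|x|$, $|z|$ and $\Delta(z)^{-1}$ are polynomially bounded in $n$. So are the measure of the domain of integration and, by Lemma \ref{lem:tempered}, the derivatives of $F(xy,xz^{-1})$ in $(y,x)$. The claim and the Cauchy--Schwarz inequality give a polynomial bound for each derivative of $(y,x)\mapsto F_{n}(xy,x)$. Substituting $(g^{-1}y,g)$ for $(y,x)$ and using Lemma \ref{lem:tempered} again, we obtain a polynomial bound for $\sup|DF_{n}|$.
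\end{proof}

\begin{thm}\label{thm:positive}
If $Y^{c}$ is dense in $Y$, then every non-zero ideal $I$ of $C^{*}_{r}(G)$ contains a non-zero element of $\cS(G)$.
\end{thm}

\begin{proof}
Let $a\in I$ be positive and non-zero. By Proposition \ref{prp:faithful} there is $y\in W$ with $\pi_{y}(a)\neq0$. Choose $\phi\in C_{c}^{\infty}(W)$ with $\phi(y)\neq0$. Suppose a vector $\xi$ is annihilated by $\pi_{y}(\phi\otimes\psi)$ for all $\psi\in C_{c}^{\infty}(G)$. Then every left translate of $\xi$ vanishes almost everywhere on the non-empty open set $\{x:\phi(xy)\neq0\}$, so $\xi=0$. Hence, for some $F_{0}=\phi\otimes\psi$, the element $b=\Phi(F_{0})\,a\,\Phi(F_{0})^{*}$ of $I$ is non-zero. Scale $a$ so that $\|b\|=3$.

Approximate $a$ by a self-adjoint $\psi'\in C_{c}^{\infty}(G)$, and put $F=F_{0}*\psi'*F_{0}^{*}$. Then $F$ satisfies the hypotheses of Proposition \ref{prp:calculus}. Also $\Phi(F)=\Phi(F_{0})\psi'\Phi(F_{0})^{*}$, as we can check in each $\pi_{y}$. For a good enough approximation, $\|\Phi(F)-b\|<1$. Then $\|\Phi(F)\|>2$, while the image of $\Phi(F)$ in $C^{*}_{r}(G)/I$ has norm less than $1$. Let $\theta$ be a smooth function whose zero set is $[-1,1]$. Then $\theta(\Phi(F))$ is a non-zero element of $I$, and it lies in $\cS(G)$.
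\end{proof}

\section{Non-compact Levi factors and analytic continuation}\label{s:noncompact}

In this section we construct an ideal without integrable functions when $Y^{c}$ is not dense.

\subsection{An analytic continuation lemma}
The following lemma rests on the familiar device of letting induced representations act on mixed $L^{p}$ spaces. Compare \cite{KS60} for $\SL_{2}(\R)$ and \cite{P83} for exponential groups.

\begin{lem}\label{lem:analytic}
Let $L\subseteq Q$ be closed subgroups of $G$, let $\tau$ be a representation of $L$, and put $\varepsilon=\delta_{Q/L}$. If $\varphi\in L^{1}(G)$ is annihilated by $\Ind_{L}^{G}(\tau\otimes\varepsilon^{is})$ for all $s$ in a non-empty open interval, then this holds for all $s\in\R$.
\end{lem}

\begin{proof}
Using a partition of unity on $G/L$, choose a continuous $w:G\to(0,\infty)$ with $w(xh)=\varepsilon(h)w(x)$ for $h\in L$. Multiplication by $w^{-is}$ is a unitary from the space of $\Ind_{L}^{G}\tau$ onto that of $\Ind_{L}^{G}(\tau\otimes\varepsilon^{is})$. Let $\xi,\eta$ be continuous vectors of $\Ind_{L}^{G}\tau$ with compact support modulo $L$, and put
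\[
m_{z}(g)=\int_{G/L}\Big(\frac{w(g^{-1}x)}{w(x)}\Big)^{z}\langle\xi(g^{-1}x),\eta(x)\rangle.
\]
This is entire in $z$, and $m_{-is}$ is the matrix coefficient of the vectors $w^{-is}\xi$ and $w^{-is}\eta$. It suffices to bound $m_{z}(g)$ uniformly for $g\in G$ and $|\mathrm{Re}\,z|\leq1/2$, since $z\mapsto\int\varphi\,m_{z}$ is then holomorphic in the open strip.

We have $|t^{z}|\leq t^{1/2}+t^{-1/2}$ for $t>0$. By symmetry, it is therefore enough to bound $\int_{G/L}\alpha(g^{-1}x)\beta(x)$, where $\alpha=w^{1/2}\|\xi\|$ and $\beta=w^{-1/2}\|\eta\|$. On $L$ we have $\delta_{G/L}=\delta_{G/Q}\,\varepsilon$. So we may define
\[
\tilde{\alpha}(x)=\int_{Q/L}\alpha(xq)\delta_{G/Q}(q)^{-1/2},\qquad
\tilde{\beta}(x)=\sup_{q\in Q}\beta(xq)\delta_{G/Q}(q)^{-1/2}.
\]
These are locally bounded, compactly supported half-densities on $G/Q$. Integrating in stages gives
\[
\int_{G/L}\alpha(g^{-1}x)\beta(x)\leq\int_{G/Q}\tilde{\alpha}(g^{-1}x)\tilde{\beta}(x)\leq\|\tilde{\alpha}\|_{2}\|\tilde{\beta}\|_{2}.\qedhere
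\]
\end{proof}

\subsection{Representations of the isotropy groups}
For each $y\in Y$ choose, semialgebraically, the Lie algebra $\fr$ of a Levi factor of $G_{y}$. We fix $y$ and drop it from the subscripts where no confusion arises. The identity component of $G_{y}$ is $RN$, where $R$ is connected with Lie algebra $\fr$ and $N=\exp\fn$.

By Proposition \ref{prp:tower}(3) and the Stone--von Neumann theorem, $N$ has a unique irreducible representation on which $U_{y}$ acts by $\chi_{y}$. Choose an $R$-invariant complement $\fv$ of $\fu/\fk$ in $\bar{\fn}=\fn/\fk$. It is a symplectic $R$-module. The Weil representation \cite[Chapter 4]{F89} extends the representation of $N$ to a representation $\omega$ of $\tilde{R}\ltimes N$, where $\tilde{R}\to R$ is a connected covering of degree at most two. Call a representation of $\tilde{R}$ \emph{compatible} if the kernel of the covering acts on it by the same sign as on $\omega$. For compatible $\rho$, the product $\omega\otimes\rho$ is a representation of $RN$.

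Let $P=M_{P}A_{P}N_{P}$ be a parabolic subgroup of $\tilde{R}$, possibly equal to $\tilde{R}$. For a discrete series representation $\sigma$ of $M_{P}$ and $\nu\in\mathfrak{a}_{P}^{*}$, put
\[
\rho_{P,\sigma,\nu}=\Ind_{P}^{\tilde{R}}(\sigma\otimes e^{i\nu}\otimes1).
\]
By Harish-Chandra's Plancherel theorem \cite{HC76}, these representations form a family weakly equivalent to the regular representation of $\tilde{R}$.

Let $(X_{i})$ and $(X^{i})$ be dual bases of $\fr$ for the trace form, and let $\kappa$ be the squared length of the half-sum of positive roots of $\fr_{\mathbb{C}}$. By the Freudenthal--de Vries formula, $\kappa=\frac{1}{24}\sum_{i}\tr(\ad_{\fr}X_{i}\ad_{\fr}X^{i})$. The infinitesimal character of $\rho_{P,\sigma,\nu}$ is $\gamma_{\sigma}+i\nu$, where $\gamma_{\sigma}$ is the Harish-Chandra parameter of $\sigma$. So $\sum_{i}X_{i}X^{i}+\kappa$ acts on $\rho_{P,\sigma,\nu}$ by the scalar
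\begin{equation}\label{eq:casimir}
|\gamma_{\sigma}|^{2}-|\nu|^{2}.
\end{equation}

Let $\cF$ be the family of all representations
\[
\pi_{y,P,\sigma,\nu}=\Ind_{RN}^{G}(\omega\otimes\rho_{P,\sigma,\nu}),
\]
where $y\in Y$ and $\rho_{P,\sigma,\nu}$ is compatible. These are $y$-representations. For a member $\pi$ of this indexed family, write $\Omega(\pi)$ for the number \eqref{eq:casimir}.

\begin{lem}\label{lem:family}
The family $\cF$ is weakly equivalent to $\lambda$.
\end{lem}

\begin{proof}
The representation $\Ind_{U_{y}}^{N}\chi_{y}$ is a multiple of $\omega|_{N}$. Moreover, $\Ind_{N}^{RN}(\omega|_{N})$ is the tensor product of $\omega$ with the compatible part of the regular representation of $\tilde{R}$. So $\pi_{y}$ is weakly equivalent to the members of $\cF$ lying over $y$. Now apply Proposition \ref{prp:faithful}.
\end{proof}

The next lemma shows that $C^{*}_{r}(G)$ detects the number $\Omega(\pi)$.

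\begin{lem}\label{lem:casimir}
There is a large set $W\subseteq Y$ with the following property. For $\phi\in C_{c}^{\infty}(W)$ and $\psi\in C_{c}^{\infty}(G)$, there is $F'\in C_{c}^{\infty}(Y\times G)$ such that $\pi(F')=\Omega(\pi)\,\pi(\phi\otimes\psi)$ for all $\pi\in\cF$.
\end{lem}

\begin{proof}
In the Weil representation, each $X\in\fr$ acts as a symmetrized quadratic expression $q(X)$ in $\fv$. This expression is determined by the linear equations
\[
[d\omega(q(X)),d\omega(v)]=d\omega([X,v]),\qquad v\in\fv,
\]
whose coefficients are given by the bracket and $\ell_{y}$. It involves only the symplectic subspace $[\fr,\fv]=[\fr,\bar{\fn}]$, so it does not depend on the choice of $\fv$. Lift $q(X)$ to the complexified enveloping algebra of $\fn$, and put
\[
X^{\sharp}=X-q(X)+\tfrac{1}{2}\tr\ad_{\fg/\fg_{y}}X,\qquad Z(y)=\sum_{i}X_{i}^{\sharp}(X^{i})^{\sharp}+\kappa.
\]
Modulo the ideal generated by $\fk$, the element $Z(y)$ depends only on the pair $(y,\fr)$, and it does so equivariantly. Making the remaining choices semialgebraically, we get a semialgebraic map $Z$ from $Y$ to the elements of degree at most four in the complexified enveloping algebra of $\fg$. Let $W$ be a large set on which $Z$ is smooth.

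Let $\pi=\Ind_{RN}^{G}(\omega\otimes\rho)\in\cF$ lie over $y$, and consider the non-unitary representation $\tau'=\omega\otimes\rho\otimes\delta_{G/RN}^{-1/2}$ of $RN$. It is trivial on $\exp\fk$, and $d\tau'(X^{\sharp})=1\otimes d\rho(X)$ for $X\in\fr$. Hence $d\tau'(Z(y))$ is the scalar $\Omega(\pi)$.

For $x\in G$, the element $\Ad(x)^{-1}Z(xy)$ is obtained by the same construction at $y$ from another Levi factor. Levi factors are conjugate under $N$. So this element agrees, modulo $\fk$, with $\Ad(n)Z(y)$ for some $n\in N$, and it too acts in $\tau'$ by the scalar $\Omega(\pi)$.

Let $\xi$ be continuous with compact support modulo $RN$, and put $\eta=\pi(\psi)\xi$. This is a smooth function on $G$, and $(\pi(xhx^{-1})\eta)(x)=\tau'(h)\eta(x)$ for $h\in RN$. Differentiating in $h$ gives
\[
\big(d\pi(Z(xy))\eta\big)(x)=d\tau'\big(\Ad(x)^{-1}Z(xy)\big)\eta(x)=\Omega(\pi)\eta(x).
\]
By \eqref{eq:rep}, the function $F'(y,g)=\phi(y)\big(d\lambda(Z(y))\psi\big)(g)$ has the required property.
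\end{proof}

We now show that a representation with $A_{P}\neq1$ can be moved along an analytic line.

\begin{lem}\label{lem:line}
Let $\pi_{y,P,\sigma,\nu}\in\cF$ with $\mathfrak{a}_{P}\neq0$. There is a non-zero $\mu\in\mathfrak{a}_{P}^{*}$ such that $s\mapsto\pi_{y,P,\sigma,\nu+s\mu}$ is a family of the form in Lemma \ref{lem:analytic}.
\end{lem}

\begin{proof}
Suppose first that $P\neq\tilde{R}$. Let $L$ be the image of $PN$ in $Q=RN$. Then $\omega\otimes\rho_{P,\sigma,\nu}$ is induced from the representation $\omega\otimes\sigma\otimes e^{i\nu}$ of $L$. The character $\delta_{Q/L}$ has the form $e^{\mu}$, where $-\mu$ is the sum of the roots of $\mathfrak{a}_{P}$ in $\fn_{P}$. So $\mu\neq0$.

Now let $P=\tilde{R}=M_{P}A_{P}$, and put $\tau=\omega\otimes\rho_{P,\sigma,\nu}$. Fix a non-zero $H\in\mathfrak{a}_{P}$. It is hyperbolic and central in $\fr$, and \emph{weights} will mean eigenvalues of $\ad H$. A positive character of $RN$ given by a determinant is trivial on $N$ and $M_{P}$, so it has the form $e^{\mu}$. It therefore suffices to find $L\subseteq RN$ and $Q\supseteq L$ such that $\tau$ is induced from $L$, and $\delta_{Q/L}$ extends to such a character of $RN$ with $\mu(H)\neq0$. There are two cases.

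\emph{Case 1: $H$ acts non-trivially on $\fv$.} Let $\fv^{+}$ be the sum of the positive weight spaces in $\fv$. It is isotropic, and the form pairs it non-degenerately with the sum $\fv^{-}$ of the negative weight spaces. The preimage of $\fv^{+}\oplus\fu/\fk$ in $\fn$ is an ideal of $\fg_{y}$, and it is abelian modulo $\fk$. The characters of the corresponding normal subgroup that extend $\chi_{y}$ form a single $N$-orbit. The stabilizer in $RN$ of the one trivial on $\fv^{+}$ is $L=R\exp\fn'$, where $\fn'\subseteq\fn$ is the preimage of the sum of the non-negative weight spaces of $\bar{\fn}$. By the imprimitivity theorem, $\tau$ is induced from $L$. Take $Q=RN$. Then $\delta_{Q/L}$ is the restriction of the character $|\det\Ad_{\fn/\fn'}|$ of $RN$, and $\mu(H)=\tr\ad_{\fv^{-}}H<0$.

\emph{Case 2: $H$ acts trivially on $\fv$}, and hence on $\fg_{y}/\fu_{y}$. Let $y_{j}\in Y_{j}$ be the affine subspace containing $y$, and write $\fg_{j},\fu_{j},\ell_{j}$ for its data. We have $H\in\fg_{y}\subseteq\fg_{j}$ for all $j$. Since $H$ acts non-trivially on $\fg_{0}/\fu_{0}=\fg$, there is $j<d$ such that $H$ acts non-trivially on $\fg_{j}/\fu_{j}$ and trivially on $\fg_{j+1}/\fu_{j+1}$.

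We claim that $H$ acts non-trivially on $\fg_{j}/\fg_{j+1}$. Consider the extensions $\ell$ of $\ell_{j}$ to $\fu_{j+1}$ that are close to $\ell_{j+1}$. By Proposition \ref{prp:tower}(2), their stabilizers in $\fg_{j}$ form a smooth vector bundle. Extend $H$ to a smooth section $H(\ell)$ and differentiate the identity $H(\ell)\cdot\ell=0$ at $\ell_{j+1}$. This gives
\[
H\cdot(\fu_{j+1}/\fu_{j})^{*}\subseteq\fg_{j}\cdot\ell_{j+1}\cong\fg_{j}/\fg_{j+1}.
\]
Suppose $H$ acted trivially on $\fg_{j}/\fg_{j+1}$. Being semisimple, it would then act trivially on $\fu_{j+1}/\fu_{j}$, and so on all of $\fg_{j}/\fu_{j}$. This contradiction proves the claim.

Replacing $H$ by $-H$ if necessary, we may assume that $\fg_{j}/\fg_{j+1}$ has a positive weight. Let $\fq$ be the sum of $\fu_{j+1}$ and the non-negative weight spaces of $\fg_{j}$. It is a subalgebra, because $\fu_{j+1}$ is an ideal of $\fg_{j}$. It contains $\fg_{j+1}$, because $H$ acts trivially on $\fg_{j+1}/\fu_{j+1}$. It is its own normalizer in $\fg_{j}$, because $\ad H$ is invertible on $\fg_{j}/\fq$. So $\fq$ is the Lie algebra of a closed connected subgroup $Q$ containing $L=RN$. All weights of $\fg_{j+1}/\fg_{y}$ are zero, and the weights of $\fq/\fg_{j+1}$ are the non-negative weights of $\fg_{j}/\fg_{j+1}$. Hence $\mu(H)=\tr\ad_{\fq/\fg_{y}}H>0$.
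\end{proof}

\subsection{An ideal without integrable functions}

\begin{thm}\label{thm:negative}
If $Y^{c}$ is not dense in $Y$, then there is a non-zero ideal $I$ of $C^{*}_{r}(G)$ with $I\cap L^{1}(G)=\{0\}$.
\end{thm}

\begin{proof}
Let $\cF'=\{\pi\in\cF:|\Omega(\pi)+2|\geq1\}$, and let $I\subseteq C^{*}_{r}(G)$ be the intersection of the kernels of the members of $\cF'$.

We first show that $I\neq\{0\}$. Take $W$ as in Lemma \ref{lem:casimir}, and choose $y\in W\setminus Y^{c}$. Let $P$ be a minimal parabolic subgroup of the corresponding non-compact group $\tilde{R}$. Then $\mathfrak{a}_{P}\neq0$, and $M_{P}$ is compact and contains the kernel of the covering. So we can choose $\sigma$ and $\nu$ such that $\pi_{0}=\pi_{y,P,\sigma,\nu}$ belongs to $\cF$ and $\Omega(\pi_{0})=-2$. Choose $\phi\in C_{c}^{\infty}(W)$ with $\phi(y)\neq0$, and then $\psi\in C_{c}^{\infty}(G)$ with $\pi_{0}(\phi\otimes\psi)\neq0$. With $F'$ as in Lemma \ref{lem:casimir}, put
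\[
a=\Phi(\phi\otimes\psi),\qquad a_{1}=\Phi(F')+2a,\qquad b=a_{1}^{*}a_{1}-a^{*}a.
\]
For every $\pi\in\cF$ we have
\[
\pi(b)=\big((\Omega(\pi)+2)^{2}-1\big)\pi(a)^{*}\pi(a).
\]
This is positive for $\pi\in\cF'$, and it is not positive for $\pi=\pi_{0}$. The negative part of $b$ is therefore a non-zero element of $I$.

Now let $\varphi\in I\cap L^{1}(G)$, and let $\pi=\pi_{y,P,\sigma,\nu}\in\cF\setminus\cF'$. Then $\Omega(\pi)<0$, so $\mathfrak{a}_{P}\neq0$ by \eqref{eq:casimir}. Take $\mu$ as in Lemma \ref{lem:line}. By \eqref{eq:casimir} again, $\pi_{y,P,\sigma,\nu+s\mu}$ belongs to $\cF'$ for all large $s$, and so it annihilates $\varphi$. Lemma \ref{lem:analytic} gives $\pi(\varphi)=0$. Thus every member of $\cF$ annihilates $\varphi$, and $\varphi=0$ by Lemma \ref{lem:family}.
\end{proof}

\section{The characterization and examples}

\begin{thm}\label{thm:main}
For a real algebraic group $G$, the following are equivalent.
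\begin{enumerate}
\item $G$ has the ideal intersection property.
\item The functionals of type R are dense in $\fg^{*}$.
\item When $G$ is realized as in Lemma \ref{lem:normalize}, every non-zero ideal of $C^{*}_{r}(G)$ contains a non-zero element of $\cS(G)$.
\end{enumerate}
In particular, $G$ is C*-unique if and only if it is amenable and satisfies {\rm(2)}.
\end{thm}

\begin{proof}
Conditions (1) and (2) depend only on the Lie group $G$, so we may realize $G$ as in Lemma \ref{lem:normalize}. By Proposition \ref{prp:link}, condition (2) says that $Y^{c}$ is dense. So (1) implies (2) by Theorem \ref{thm:negative}, and (2) implies (3) by Theorem \ref{thm:positive}. Finally, (3) implies (1) because $\cS(G)\subseteq L^{1}(G)$.
\end{proof}

For semidirect products, condition (2) can be checked recursively, following Ra\"is \cite{R78}. Let $G=H\ltimes V$, with $V$ a vector group, and let $f=(\zeta,\xi)\in\fh^{*}\oplus V^{*}$. A pair $(X,v)$ lies in $\fg(f)$ if and only if $X\in\fh_{\xi}$ and $\zeta([X,X'])=\xi(X'v)$ for all $X'\in\fh$. As $v$ varies, the functionals $X'\mapsto\xi(X'v)$ fill out the annihilator of $\fh_{\xi}$. Hence
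\begin{equation}\label{eq:rais}
\text{the projection of }\fg(f)\text{ to }\fh\text{ is }\fh_{\xi}(\zeta|_{\fh_{\xi}}).
\end{equation}
Moreover, $\ad(X,v)$ and $\ad(X,0)$ have the same eigenvalues.

\begin{thm}\label{thm:examples}
The four statements of Theorem C hold.
\end{thm}

\begin{proof}
(1) For $\xi\neq0$, the stabilizer of $\xi$ in $\SL_{n}(\R)$ is $\SL_{n-1}(\R)\ltimes\R^{n-1}$. By \eqref{eq:rais} and induction on $n$, the algebra $\fg(f)$ consists of nilpotent matrices for all $f$ in a large set.

(2) For $\xi$ in the open set of spacelike covectors, $\fh_{\xi}\cong\mathfrak{so}(n-1,1)$ is reductive and contains non-zero hyperbolic matrices. So does the stabilizer of every functional in some non-empty open subset of $\fh_{\xi}^{*}$. These matrices act on $V$ with a non-zero real eigenvalue. By \eqref{eq:rais}, the functionals not of type R form a semialgebraic set of positive measure.

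(3) Write $P_{a,b}=(\GL_{a}(\R)\times\GL_{b}(\R))\ltimes V$ for the group in question, so that $V^{*}=\mathrm{Hom}(\R^{a},\R^{b})$. The maps of maximal rank form a dense orbit. Their stabilizers are isomorphic to $P_{a,b-a}$ if $a\leq b$, and to $P_{a-b,b}$ if $a\geq b$. These isomorphisms preserve the set of eigenvalues of each matrix.

By \eqref{eq:rais} and the Euclidean algorithm, we reach $\GL_{e}(\R)$ with $e=\gcd(a,b)$. So, for generic $f$, the spectra of the matrices in $\fg(f)$ are those of the matrices in a Cartan subalgebra of $\mathfrak{gl}_{e}(\R)$. The diagonal Cartan subalgebra occurs for a non-empty open set of $f$. If $e=1$, each $X\in\fg(f)$ has a single eigenvalue, so $\ad X$ is nilpotent. If $e>1$, then on an open set $\fg(f)$ contains a matrix whose hyperbolic part is not scalar. The centre of $\fg$ consists of the scalars, so these $f$ are not of type R.

(4) Let $\fg=\fh\oplus\fn$ be the Borel subalgebra, let $w_{0}$ be the longest element of the Weyl group, and let $\fh_{0}\subseteq\fh$ be its fixed space. By the theory of Kostant's cascade (\cite{K12}, \cite[Chapter 40]{TY05}), for generic $f$ the algebra $\fg(f)_{\mathbb{C}}$ is conjugate to $(\fh_{0})_{\mathbb{C}}$ under the complex Borel subgroup. If $w_{0}=-1$, then $\fg(f)=0$. Otherwise $\fg(f)\not\subseteq\fn$, and every element of $\fg\setminus\fn$ has a non-zero real eigenvalue on $\fg$. Since the group is amenable, the statement follows from Theorem \ref{thm:main}.
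\end{proof}

The group $G$ has the \emph{ideal separation property} of \cite{AT24} if distinct ideals of $C^{*}_{r}(G)$ have distinct intersections with $L^{1}(G)$. In contrast with Theorem C, this stronger property has no non-amenable almost connected examples.

\begin{cor}
An almost connected group has the ideal separation property if and only if it is $*$-regular.
\end{cor}

\begin{proof}
A group is $*$-regular if and only if it is amenable and has the ideal separation property \cite{AT24}. So let $G$ have the property, and let $S$ be its quotient by the amenable radical. The property passes to quotients by closed amenable normal subgroups \cite[Proposition 3.1]{AT24}, so $S$ has the ideal intersection property. Now $S$ is an open subgroup of the automorphism group of a semisimple Lie algebra $\mathfrak{s}$ without compact factors. If $\mathfrak{s}\neq0$, the regular elements of the maximally split Cartan subalgebras give an open set of functionals that are not of type R, which contradicts Theorem \ref{thm:main}. Hence $S$ is trivial and $G$ is amenable.
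\end{proof}

For a Lie group that is not algebraic, the orbits in $Y$ need not be locally closed and the isotropy groups may have infinitely many components. Neither Lemma \ref{lem:distortion} nor the construction of $\cF$ then applies as it stands.

\begin{qtn}\label{qtn:general}
What replaces condition (2) of Theorem \ref{thm:main} for an arbitrary connected Lie group?
\end{qtn}

\begin{thebibliography}{99}

\bibitem{AO22} A. Austad and E. Ortega, \emph{C*-uniqueness results for groupoids}, Int. Math. Res. Not. IMRN (2022); arXiv:2005.06208.

\bibitem{AR23} A. Austad and S. Raum, \emph{Detecting ideals in reduced crossed product C*-algebras of topological dynamical systems}, arXiv:2301.01027.

\bibitem{AT24} A. Austad and H. Thiel, \emph{The ideal separation property for reduced group C*-algebras}, arXiv:2408.14880.

\bibitem{BCR98} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

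\bibitem{B80} J. Boidol, \emph{$*$-regularity of exponential Lie groups}, Invent. Math. \textbf{56} (1980), 231--238.

\bibitem{B82} J. Boidol, \emph{Connected groups with polynomially induced dual}, J. Reine Angew. Math. \textbf{331} (1982), 32--46.

\bibitem{B84} J. Boidol, \emph{Group algebras with a unique C*-norm}, J. Funct. Anal. \textbf{56} (1984), 220--232.

\bibitem{BLSV78} J. Boidol, H. Leptin, J. Sch\"urmann and D. Vahle, \emph{R\"aume primitiver Ideale von Gruppenalgebren}, Math. Ann. \textbf{236} (1978), 1--13.

\bibitem{Di60} J. Dixmier, \emph{Op\'erateurs de rang fini dans les repr\'esentations unitaires}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{6} (1960), 13--25.

\bibitem{vdD98} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{Du82} M. Duflo, \emph{Th\'eorie de Mackey pour les groupes de Lie alg\'ebriques}, Acta Math. \textbf{149} (1982), 153--213.

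\bibitem{F89} G. B. Folland, \emph{Harmonic analysis in phase space}, Princeton University Press, 1989.

\bibitem{HC76} Harish-Chandra, \emph{Harmonic analysis on real reductive groups III}, Ann. of Math. \textbf{104} (1976), 117--201.

\bibitem{KT13} E. Kaniuth and K. F. Taylor, \emph{Induced representations of locally compact groups}, Cambridge University Press, 2013.

\bibitem{K12} B. Kostant, \emph{The cascade of orthogonal roots and the coadjoint structure of the nilradical of a Borel subgroup of a semisimple Lie group}, Mosc. Math. J. \textbf{12} (2012), 605--620.

\bibitem{KS60} R. A. Kunze and E. M. Stein, \emph{Uniformly bounded representations and harmonic analysis of the $2\times2$ real unimodular group}, Amer. J. Math. \textbf{82} (1960), 1--62.

\bibitem{LN04} C.-W. Leung and C.-K. Ng, \emph{Some permanence properties of C*-unique groups}, J. Funct. Anal. \textbf{210} (2004), 376--390.

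\bibitem{LLM16} Y.-F. Lin, J. Ludwig and C. Molitor-Braun, \emph{A retract theorem for nilpotent Lie groups}, arXiv:1610.01535.

\bibitem{M55} G. D. Mostow, \emph{Self-adjoint groups}, Ann. of Math. \textbf{62} (1955), 44--55.

\bibitem{M56} G. D. Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. \textbf{78} (1956), 200--221.

\bibitem{P83} D. Poguntke, \emph{Algebraically irreducible representations of $L^{1}$-algebras of exponential Lie groups}, Duke Math. J. \textbf{50} (1983), 1077--1106.

\bibitem{R78} M. Ra\"is, \emph{L'indice des produits semi-directs $E\times_{\rho}\mathfrak{g}$}, C. R. Acad. Sci. Paris S\'er. A \textbf{287} (1978), 195--197.

\bibitem{TY05} P. Tauvel and R. W. T. Yu, \emph{Lie algebras and algebraic groups}, Springer, 2005.

\end{thebibliography}

\end{document}
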